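\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\bG{{\mathbb G}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\rH{\mathrm{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\title{On the Fields of Definition of Curves of Genus Six}
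\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fields of definition of every curve of genus $6$ over the algebraic closure of a perfect field: they are the splitting fields of a conic over the field of moduli. In characteristic $0$, this conic can be pointless for exactly seven types of automorphism group and signature. We find the corresponding list in every characteristic, and the conics that occur in each type over each field. This settles the cases left open by T.~Yang. We also determine all genera $g\geq4$ in which a conic is the only obstruction to descent.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a perfect field, $K$ an algebraic closure, and $C$ a curve of genus at least $2$ over $K$. An intermediate field $k\subset h\subset K$ is a \emph{field of definition} of $C$ if $C$ has a model over $h$. The purpose of this paper is to describe all such fields when the genus is $6$.

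\subsection{Field of Moduli}
The \emph{field of moduli} $k_C$ is the field fixed by all $\sigma\in\Gal(K/k)$ such that $C^\sigma\cong C$. It lies in every field of definition, and we say that $C$ \emph{descends} if it is one. The failure of descent is measured by Weil's cocycle condition \cite{Wei56}, or equivalently by the residue gerbe of $C$ \cite{BV24}. D\`ebes and Emsalem \cite{DE99} showed that $C/\Aut(C)$ has a canonical model $B_C$ over $k_C$, and that a rational point of $B_C$ forces $C$ to descend.

\subsection{Previous Results on Curves}
A hyperelliptic curve of even genus descends if and only if the conic $B_C$ has a rational point, and the hyperelliptic curves that fail to descend are known. This is the work of Mestre \cite{Mes91}, Huggins \cite{Hug07} and Lercier--Ritzenthaler--Sijsling \cite{LRS16}. Artebani and Quispe \cite{AQ12} proved descent when $B_C$ has genus $0$ and some ramification index occurs an odd number of times. For $k=\bR$, the automorphism groups of the curves that do not descend were computed by machine up to genus $10$ in \cite{AQR17}; see \cite{BCC20} for restrictions in arbitrary genus.

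The closest earlier work is that of Yang \cite[Theorems 1 and 2]{Yan26}, which incorporates Bresciani's theorem on plane quintics \cite{Bre}. It shows that, in characteristic $0$, a curve of genus $6$ that does not descend is one of the following:
\begin{enumerate}
\item hyperelliptic, with cyclic reduced automorphism group;
\item trigonal, with $\Aut(C)$ cyclic or an extension of a cyclic group by $C_3$;
\item a quadric section of a smooth quintic del Pezzo surface, with $\Aut(C)\cong C_2$, or with $\Aut(C)\cong D_{10}$ and $\sqrt{-1}\notin k$;
\item a quadric section of a quintic del Pezzo surface of type $2A_1$.
\end{enumerate}
That paper gives no restriction in case (iv). It leaves open whether (iv) occurs, and whether (iii) occurs with the group $C_2$.

\subsection{Our Results}
Our first theorem replaces these necessary conditions by an exact criterion and a sharp list, in every characteristic.

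\begin{mainthm}\label{thm:six}
Let $C$ be a curve of genus $6$ over $K$.
\begin{enumerate}
\item There is a canonical conic $Q_C$ over $k_C$ such that a field $k_C\subset h\subset K$ is a field of definition of $C$ if and only if $Q_C(h)\neq\emptyset$.
\item If $C$ does not descend, then $\cha k\neq2$ and $C$ has one of the types in Table~\ref{tab}. In all these types except \textnormal{IV}, we have $Q_C\cong B_C$. In type \textnormal{VII}, the class of $Q_C$ is $(-1,a)$ for some $a\in k_C^\times$.
\item Conversely, fix a type allowed in the characteristic of $k$ and a pointless conic $Q$ over $k$, whose class has the form $(-1,a)$ if the type is \textnormal{VII}. Then there is a curve $C$ of this type with $k_C=k$ and $Q_C\cong Q$.
\end{enumerate}
\end{mainthm}

\begin{table}[ht]
\centering
\caption{The obstructed types in genus $6$}\label{tab}
\begin{tabular}{lllll}
\toprule
Type & $\Aut(C)$ & Signature & Geometry & $\cha k$\\
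\midrule
I & $C_2$ & $(0;2^{14})$ & hyperelliptic & $\neq2$\\
II & $C_4$ & $(0;2^6,4^2)$ & hyperelliptic & $\neq2$\\
III & $C_6$ & $(0;2^4,6^2)$ & hyperelliptic & $\neq2,3$\\
IV & $C_2$ & $(2;2^6)$ & & $\neq2$\\
V & $C_4$ & $(0;4^6)$ & trigonal & $\neq2$\\
VI & $C_6$ & $(0;2^2,3^4)$ & trigonal & $\neq2,3$\\
VI$'$ & $C_6$ & $(0;2^2,3^2)$, wild & trigonal & $=3$\\
VII & $D_{10}$ & $(0;2^6)$ & & $\neq2$\\
\bottomrule
\end{tabular}
\end{table}

Next we locate these curves in the stratification of $M_6$ used in \cite{Yan26}. This answers both of the open questions above.

\begin{mainthm}\label{thm:strata}
Assume $\cha k=0$. If a curve $C$ of genus $6$ does not descend, then
\begin{enumerate}
\item $C$ is hyperelliptic or trigonal, and $\Aut(C)\cong C_2$, $C_4$ or $C_6$; or
\item $C$ lies on a smooth quintic del Pezzo surface, and $\Aut(C)\cong C_2$ or $D_{10}$; or
\item $C$ lies on a quintic del Pezzo surface of type $2A_1$, and $\Aut(C)\cong C_2$.
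\end{enumerate}
Each of these nine cases occurs with $k_C=k$ and with $Q_C$ any given pointless conic over $k$, subject only to its class having the form $(-1,a)$ for the group $D_{10}$.
\end{mainthm}

Finally, we determine how far Theorem~\ref{thm:six}(i) extends. Call an odd prime $q$ \emph{bad for $g$} if
\begin{equation}\label{eq:bad}
g-1=q^2u+\frac{q(q-1)}2\,s\qquad\text{for some integers }u,s\geq0\text{ with }s\neq1.
\end{equation}
If $g-1$ is an odd prime, no prime is bad: we would need $q=g-1$ and $1=qu+s(q-1)/2$, which forces $s=1$.

\begin{mainthm}\label{thm:range}
For $g\geq4$, the following are equivalent.
\begin{enumerate}
\item The integer $g$ is even and no prime is bad for $g$.
\item Theorem~\ref{thm:six}\textnormal{(i)} holds for all curves of genus $g$, over all perfect fields.
\item In characteristic $0$, every curve of genus $g$ has a model over an extension of degree at most $2$ of its field of moduli.
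\end{enumerate}
\end{mainthm}

The first such genera are $4,6,8,12,14,18,20,24,30,32,36,38$.

In \cite{Yan26}, the residue gerbe is studied through an ambient space that depends on the stratum. We study it one prime at a time, through the ramification of $C\to C/\Aut(C)$. The conic $Q_C$ is defined in every even genus, and it is the obstruction to descending a single double cover of $C/\Aut(C)$; see Theorem~\ref{thm:even}.

Several ingredients come from elsewhere. Our use of the Frattini argument is a form of the reduction to normalizers in \cite{BY26}. Controlling a gerbe by the ranks of its vector bundles is the idea of \cite{BVY26}. It is known that a tame $2$-group acting in even genus has a cyclic subgroup of index at most $2$; see \cite[Lemma 6.2]{GK19}. The extensions $D_8\to C_2^2$ and $F_{20}\to C_2$ used in Section~\ref{sect:smooth} were singled out in \cite[Section 5]{Yan26}. The hyperelliptic rows of Table~\ref{tab} also follow from \cite{LRS16}.

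\subsection{Structure of the paper}
Section~\ref{sect:prelim} translates descent into the splitting of a group extension. In Section~\ref{sect:even} we construct the conic. Section~\ref{sect:class} derives Table~\ref{tab}, and Section~\ref{sect:constr} constructs the examples. The proofs of the three theorems are completed in Section~\ref{sect:proof}.

\subsection{Convention}
Curves and conics are smooth, projective and geometrically connected. The group $D_{2n}$ is dihedral of order $2n$, and $F_{20}=C_5\rtimes C_4$ is the Frobenius group. A signature $(\gamma;e_1^{r_1},e_2^{r_2},\dots)$ records that the quotient curve has genus $\gamma$ and has $r_i$ branch points with inertia of order $e_i$. We write $(a,b)$ for a quaternion class in the Brauer group, and $\Gamma=\Gal(K/k)$.

\section{Preliminary on descent groups}\label{sect:prelim}
The material of this section is standard.

\begin{defi}
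A \emph{descent group} for a curve $X$ over $K$ is a profinite group $E$ acting faithfully and continuously on the discrete field $K(X)$, preserving $K$, and inducing an exact sequence
\[
1\to G\to E\to\Gamma\to1
\]
with $G$ finite. We call $G$ its \emph{kernel}, and we say that $E$ \emph{splits} if $E\to\Gamma$ has a continuous homomorphic section.
\end{defi}

If $C$ has genus at least $2$ and $k_C=k$, the group $E_C$ of all $k$-automorphisms of $K(C)$ is a descent group with kernel $\Aut(C)$. By Galois descent, $C$ has a model over $h$ if and only if $E_C$ splits over $\Gal(K/h)$. Conversely, if $C$ has a descent group $E$ with kernel $\Aut(C)$, then $k_C=k$ and $E=E_C$.

A closed subgroup of a descent group $E$ is a descent group over the fixed field of its image in $\Gamma$. If $N\subset G$ is normal in $E$, then $E/N$ is a descent group for $X/N$. Taking $N=G$ gives a model $B$ of $X/G$ over $k$, whose genus we denote by $\gamma$. For $E=E_C$ this model is $B_C$.

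\begin{lemm}\label{lem:basic}
Let $E$ be a descent group for $X$, and let $q$ be a prime.
\begin{enumerate}
\item Suppose that $B$ has a closed point of degree prime to $q$. If $G$ is an abelian $q$-group, or if $\Gamma$ is pro-$q$, then $E$ splits.
\item The curve $X$ has an $E$-invariant divisor of degree $2g(X)-2$.
\end{enumerate}
\end{lemm}
\begin{proof}
Moving the given point in its divisor class, we find a closed point of degree prime to $q$ outside the branch locus. The stabilizer in $E$ of a point of $X$ above it is a section over an open subgroup of $\Gamma$ of index prime to $q$. This gives (i), by restriction and corestriction in the abelian case. For (ii), pull back a nonzero rational differential of $B$ and take its divisor.
\end{proof}

Suppose that $G$ is central of prime order $q\neq\cha k$ and that $\mu_q\subset k$. Identifying $G$ with $\mu_q$, we obtain an extension class
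\[
\beta(E)\in\rH^2(k,\mu_q)=\Br(k)[q].
\]
A \emph{representation of weight one} is a finite-dimensional $K$-vector space $V$ with a continuous semilinear action of $E$, on which $\mu_q$ acts by scalar multiplication. If $V\neq0$, the induced action of $\Gamma$ on $\bP(V)$ defines a Severi--Brauer variety of class $\pm\beta(E)$. Hence
\begin{equation}\label{eq:dim}
\ind\beta(E)\ \text{ divides }\ \dim V.
\end{equation}
Let $\cL$ be the weight one eigensheaf in the direct image of $\cO_X$; it is a line bundle on $B_K$. For a divisor $D$ on $B$, both cohomology groups of $\cL(D)$ have weight one. By Riemann--Roch,
\begin{equation}\label{eq:chi}
\ind\beta(E)\ \text{ divides }\ \deg\cL+\deg D+1-\gamma.
\end{equation}

\section{The obstruction in even genus}\label{sect:even}
In this section $C$ has even genus $g\geq2$, and $E$ is a descent group for $C$. Its kernel $G$ may be smaller than $\Aut(C)$.

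\subsection{Odd primes}

\begin{lemm}\label{lem:proq}
Suppose that $E$ is pro-$q$, where either $q=\cha k$, or $q$ is odd and not bad for $g$. Then $E$ splits.
\end{lemm}
\begin{proof}
If $q=\cha k$, then $\Gamma$ has cohomological dimension at most $1$, so it is a free pro-$q$ group \cite[I.4.2 and II.2.2]{Ser97}. Assume $q\neq\cha k$. Replace $E$ by a minimal closed subgroup that surjects onto $\Gamma$, and suppose for a contradiction that $G\neq1$.

Then $E$ does not split, so every closed point of $B$ has degree divisible by $q$. Hence so does the size of every $E$-orbit on $C/N$, for every $N\subset G$ normal in $E$. Since $q$ is not bad, $q^2\nmid g-1$. By Lemma~\ref{lem:basic}(ii), some $E$-orbit on $C$ has exactly $q$ points. It maps injectively to $B(K)$, so $G$ fixes its points. Therefore $G$ is cyclic.

Let $Z\subset G$ be the subgroup of order $q$. It has $qs$ fixed points for some $s\geq1$. By Lemma~\ref{lem:basic}(ii) again, $g(C/Z)-1=qu$ for some $u\geq0$. The Riemann--Hurwitz formula for $C\to C/Z$ is the equation in \eqref{eq:bad}. As $q$ is not bad, $s=1$. Thus $C\to B_K$ is branched over a single closed point $x\in B$, of degree $q$, and it is totally ramified there.

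Since $E$ is pro-$q$, we have $\mu_q\subset k$ and $G/G^q$ is central in $E/G^q$. The eigensheaf of $C/G^q\to B_K$ satisfies $\cL^{\otimes q}\cong\cO(-ix)$ with $0<i<q$, so $\deg\cL=-i$. Moreover $q$ divides $2\gamma-2$. By \eqref{eq:chi} with $D=0$, the class $\beta(E/G^q)$ has index prime to $q$. Hence $E/G^q$ splits, which contradicts minimality.
\end{proof}

\begin{prop}\label{prop:odd}
Let $N\subset G$ be normal in $E$. Suppose that every prime factor of $[G:N]$ is either $\cha k$, or odd and not bad for $g$. Then $E/N$ splits.
\end{prop}
\begin{proof}
Replace $E$ by a minimal closed subgroup that contains $N$ and surjects onto $\Gamma$. We must show that $G=N$. By the Frattini argument, the normalizer of any Sylow subgroup of $G/N$ surjects onto $\Gamma$. So all these subgroups are normal, and $G/N$ is nilpotent.

If $G\neq N$, there is therefore a subgroup $N\subset M\subsetneq G$, normal in $E$, such that $G/M$ is an abelian $q$-group. A Sylow pro-$q$ subgroup of $E$ splits by Lemma~\ref{lem:proq}. Thus the class of $E/M$ in $\rH^2(\Gamma,G/M)$ vanishes on a Sylow pro-$q$ subgroup of $\Gamma$, and so it is zero. This contradicts minimality.
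\end{proof}

\subsection{The prime two}
In this subsection $\cha k\neq2$. For a point of $B$ with inertia of order $e$ and different exponent $d$, put $\delta=(|G|/e)\,d$. The Riemann--Hurwitz formula and Hilbert's formula read
\begin{equation}\label{eq:RH}
2g-2=|G|(2\gamma-2)+\sum_{x\in B(K)}\delta_x,\qquad d=e-1+\sum_{i\geq1}(|G_i|-1).
\end{equation}
Here the $G_i$ are the higher ramification groups, which have odd order.

\begin{lemm}\label{lem:parity}
Suppose that $|G|$ is even and that $B$ has no closed point of odd degree. Then the number $\nu$ of points of $B(K)$ whose inertia groups have odd index in $G$ is congruent to $2$ modulo $4$. In particular, the Sylow $2$-subgroups of $G$ are cyclic.
\end{lemm}
\begin{proof}
By \eqref{eq:RH}, $\delta_x$ is odd exactly when the inertia at $x$ has odd index. Every $\Gamma$-orbit on $B(K)$ has even size, so $2g-2\equiv\nu\pmod4$. Hence some Sylow $2$-subgroup fixes a point of $C$, and it acts faithfully on the tangent line there.
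\end{proof}

If $Z\subset G$ is cyclic of order $n=2^a$ and normal in $E$, the action of $E$ on $\Hom(Z,K^\times)$ is given by a character $\varepsilon\colon E/Z\to(\bZ/n)^\times$.

\begin{prop}\label{prop:cyclic}
Suppose that $G$ is cyclic of order $n=2^a\geq2$ and that $E$ does not split. Then $E/G^2$ does not split. If $n\geq4$, then $\varepsilon(E)=\{\pm1\}$.
\end{prop}
\begin{proof}
We may assume $n\geq4$. By Lemma~\ref{lem:basic}, $B$ has no closed point of odd degree. Write $K(C)=K(B)(y)$ with $y^n=f$, and call $m_x=\ord_xf\in\bZ/n$ the \emph{exponent} of $x\in B(K)$. Then
\[
\sum_x m_x=0,\qquad m_x=\varepsilon(\sigma)\,m_{\sigma x}\quad(\sigma\in\Gamma).
\]
There are $\nu$ points with odd exponent. The $2$-group $\varepsilon(E)$ acts freely on the odd residues, so its order divides $\nu$. By Lemma~\ref{lem:parity}, $\varepsilon(E)=\{1,v\}$ with $v^2=1$, where $v=1$ is allowed for the moment.

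The branch points can now be arranged in pairs with exponents $(m,vm)$. Indeed, if $vm\neq m$, these two exponents occur equally often. If $vm=m$, the branch points of exponent $m$ form a $\Gamma$-stable set, which has even size. The number $\nu/2$ of pairs with $m$ odd is odd. Hence $\sum m_x$ is an odd multiple of $1+v$, and $v=-1$.

Let $L/k$ be the quadratic extension defined by $\varepsilon$, and let $T$ be its norm one torus. Then $G\cong T[n]$ as a Galois module. Let $\alpha\in\rH^2(k,T[n])$ be the class of $E$. Over $L$ the character $\varepsilon$ is trivial, so $\alpha_L=0$ by what we have just proved. The map $\rH^2(k,T)\to\rH^2(L,T)=\Br(L)$ is injective, by Hilbert's Theorem 90 and the sequence $1\to T\to R_{L/k}\bG_m\to\bG_m\to1$. So $\alpha$ vanishes in $\rH^2(k,T)$. Therefore $\alpha=\partial_n(t)$ for some nonzero $t\in\rH^1(k,T)$, where $\partial_n$ is the boundary map of the Kummer sequence of $T$.

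The class of $E/G^2$ is then $\partial_2(t)\in\rH^2(k,T[2])$. Since $\rH^1(k,T)=k^\times/N_{L/k}L^\times$ is killed by $2$, the map $\partial_2$ is injective. Thus $\partial_2(t)\neq0$.
\end{proof}

\begin{prop}\label{prop:noncyclic}
If $G$ is a non-cyclic $2$-group, then $E$ splits.
\end{prop}
\begin{proof}
We may assume that $k$ is infinite, since otherwise $\Gamma$ is free. By Lemma~\ref{lem:parity}, $B$ has a closed point of odd degree. By Lemma~\ref{lem:basic}(i), we may assume that $G$ is non-abelian.

By Lemma~\ref{lem:basic}(ii), there is an $E$-orbit $\Omega\subset C(K)$ whose size is not divisible by $4$. As $G$ has no fixed point, $\Omega$ is the union of an odd number of $G$-orbits of size $2$. Their stabilizers are cyclic subgroups of index $2$ in $G$, which $E$ permutes transitively; so the number of distinct stabilizers is odd. The group $G$ is generated by two elements, so it has exactly three subgroups of index $2$. There are two cases.

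\emph{One stabilizer $Z$.} Then $Z$ is normal in $E$ and $|Z|\geq4$. The group $E/Z$ splits by Lemma~\ref{lem:basic}(i). Choose a section, and let $E_1\subset E$ be its preimage, a descent group with kernel $Z$. If $E_1$ splits, we are done. Otherwise, by Proposition~\ref{prop:cyclic}, $\varepsilon|_{E_1}$ is a nontrivial quadratic character of $\Gamma$. Regard it as a homomorphism $\Gamma\to G/Z$ and multiply the section by it. The preimage $E_2$ of the new section satisfies $\varepsilon(E_2)=\{1,-v\}$, where $v$ is the value of $\varepsilon$ on $G\setminus Z$. Since $G$ is non-abelian, $v\neq1$. Thus $\varepsilon(E_2)\neq\{\pm1\}$, and $E_2$ splits by Proposition~\ref{prop:cyclic}.

\emph{Three stabilizers.} Then all maximal subgroups of $G$ are cyclic, so $G$ is the quaternion group of order $8$. Let $z$ be its involution and put $A=K[G]/(z+1)\cong M_2(K)$. The group $E$ acts semilinearly on $A$, through conjugation on $G$. This makes $E/\langle z\rangle$ a descent group, with kernel $C_2^2$, for the projective line $Y$ of minimal right ideals of $A$. The cover $Y\to Y/C_2^2$ has three branch points. So the model of $Y/C_2^2$ is a conic with a divisor of degree $3$, that is, $\bP^1_k$. Choose an ideal $I\in Y$ above a rational point that is not a branch point. Its stabilizer $E_1\subset E$ is a descent group with kernel $\langle z\rangle$.

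Let $W$ be the direct sum of the cotangent lines of $C$ at the points of $\Omega$. It is a semilinear representation of $E$ on which $z$ acts as $-1$, so it is an $A$-module. The subspace $IW$ is stable under $E_1$ and has odd dimension $|\Omega|/2$. By \eqref{eq:dim}, $E_1$ splits.
\end{proof}

\subsection{The conic}
Now let the characteristic be arbitrary, assume $k=k_C$, and take $E=E_C$. Let $P$ be a Sylow $2$-subgroup of $G=\Aut(C)$. If $P$ is cyclic and nontrivial, then $G$ has a unique subgroup $G^+$ of index $2$. Indeed, the sign of the regular representation is nontrivial on $P$, and a quadratic character of $G$ is determined by its restriction to $P$.

\begin{defi}
If $\cha k\neq2$ and $P$ is cyclic and nontrivial, put $\beta_C=\beta(E/G^+)\in\Br(k)[2]$. Otherwise put $\beta_C=0$.
\end{defi}

\begin{theo}\label{thm:even}
Let $C$ have even genus $g$, with $k_C=k$, and let $k\subset h\subset K$.
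\begin{enumerate}
\item The class $\beta_C$ is the class of a conic $Q_C$. If $\beta_C\neq0$, then $B_C$ has even genus and no closed point of odd degree.
\item If $\cha k\neq2$, $|G|$ is even and $B_C$ has genus $0$, then $Q_C\cong B_C$.
\item The curve $C$ has a model over an extension of $h$ of odd degree if and only if $Q_C(h)\neq\emptyset$.
\item If no prime factor of $|G|$ is bad for $g$, then $C$ has a model over $h$ if and only if $Q_C(h)\neq\emptyset$.
\end{enumerate}
\end{theo}
\begin{proof}
For (i) and (ii), we may assume that $\cha k\neq2$ and $|G|$ is even. If $B=B_C$ has a closed point of odd degree, then $\beta_C=0$ by Lemma~\ref{lem:basic}, and $B\cong\bP^1_k$ if $\gamma=0$.

Otherwise Lemma~\ref{lem:parity} applies. The double cover $C/G^+\to B_K$ is branched exactly at the $\nu$ points of that lemma, so its eigensheaf $\cL$ has odd degree $-\nu/2$. Apply \eqref{eq:chi} with $D=0$ and with $D$ canonical. We find that $\ind\beta_C$, a power of $2$, divides both $1-\gamma-\nu/2$ and $2\gamma-2$. If $\beta_C\neq0$, the first divisibility shows that $\gamma$ is even, and the second then gives $\ind\beta_C=2$. If $\gamma=0$, choose a multiple $D$ of a canonical divisor with $\deg\cL(D)=1$. Then $\bP(\rH^0(\cL(D)))\cong B_K$ equivariantly, so $\beta_C$ is the class of $B$.

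In (iii) and (iv), necessity is clear, since a section of $E$ gives one of $E/G^+$ and an extension of odd degree splits no pointless conic. For sufficiency we may assume $h=k$, so that $\beta_C=0$.

We claim that every closed subgroup $E_1\subset E$ with $E_1\cap G=P$ splits over its image in $\Gamma$. This is trivial if $P=1$. It follows from Proposition~\ref{prop:odd} in characteristic $2$, and otherwise from Proposition~\ref{prop:noncyclic} if $P$ is not cyclic. In the remaining case $E_1/P^2$ is a restriction of the split extension $E/G^+$, and Proposition~\ref{prop:cyclic} applies.

For (iii), take for $E_1$ a Sylow pro-$2$ subgroup of $E$ containing $P$. The resulting model is defined over a finite subextension, which has odd degree. For (iv), the normalizer $N_E(P)$ surjects onto $\Gamma$ by the Frattini argument, and $N_E(P)/P$ splits by Proposition~\ref{prop:odd}. Take for $E_1$ the preimage of a section.
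\end{proof}

\section{The classification of obstructed genus six curves}\label{sect:class}
We keep the notation $k=k_C$, $E=E_C$, $G=\Aut(C)$, and put $n=|G|$.

\begin{lemm}\label{lem:square}
Suppose that $\beta_C\neq0$. Let $R$ be a Sylow subgroup of $G$ of odd prime order $q$, normalized by a Sylow $2$-subgroup $P$. Then $P$ acts on $R$ through squares in $(\bZ/q)^\times$. In particular, $G\not\cong S_3$.
\end{lemm}
\begin{proof}
The Legendre symbol of the action on $R$ is a character $\lambda\colon N_E(R)\to\{\pm1\}$. Suppose that it is nontrivial on $P$. Since $P$ is cyclic, $\ker\lambda\cap G=N_G(R)\cap G^+$. By the Frattini argument $N_E(R)$ surjects onto $\Gamma$, and hence so does $\ker\lambda$. Its image in $E/G^+$ is a section, a contradiction.
\end{proof}

\begin{prop}\label{prop:list}
If $C$ has genus $6$ and $\beta_C\neq0$, then $C$ has one of the types in Table~\ref{tab}, with the geometry indicated there. In type \textnormal{VII}, $\beta_C=(-1,a)$ for some $a\in k^\times$.
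\end{prop}
\begin{proof}
By definition, $\cha k\neq2$, $n$ is even and the Sylow $2$-subgroups are cyclic. By Theorem~\ref{thm:even}, $\gamma$ is even and all closed points of $B$ have even degree. There are at least two branch points by Lemma~\ref{lem:parity}, and each has $\delta\geq n/2$. If $\gamma\geq2$, then \eqref{eq:RH} gives $10\geq3n$. So $n=2$, and we are in type IV.

Let $\gamma=0$. Arrange the branch points in $r$ pairs of Galois conjugate points, with invariants $e_i,d_i,\delta_i$. Then \eqref{eq:RH} becomes
\begin{equation}\label{eq:pairs}
\delta_1+\dots+\delta_r=n+5.
\end{equation}
If the ramification is tame, then $\delta_i=n-n/e_i$, so $r\geq2$.

\emph{Tame ramification, $r\geq3$.} Here $n\leq10$, and the solutions $(n;e_1,\dots,e_r)$ of \eqref{eq:pairs} are
\[
(2;2^7),\quad(4;2,2,2,4),\quad(6;2,2,6),\quad(4;4,4,4),\quad(6;2,3,3),\quad(10;2,2,2).
\]
For $n\leq6$ the group is cyclic, using Lemma~\ref{lem:square} when $n=6$. For $n=10$ it is generated by its inertia groups, so it is $D_{10}$. These are the types I, II, III, V, VI, VII.

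\emph{Tame ramification, $r=2$.} Now $n-n/e_1-n/e_2=5$. If $n>15$, then one $e_i$ is $2$, and $n/2-5$ divides $n$, hence divides $10$. It follows that the solutions are
\[
(8;4,8),\quad(12;2,12),\quad(12;3,4),\quad(14;2,7),\quad(20;2,4),\quad(30;2,3).
\]
We exclude all of them. If $n=30$, then $G$ has a normal subgroup of order $3$. If $n=20$, then Lemma~\ref{lem:square} shows that $G$ has a unique involution. In both cases, dividing by the corresponding subgroup gives a connected Galois cover of $\bP^1$ of degree $10$ and signature $(0;2^2)$. This contradicts Riemann--Hurwitz.

If $n=12$ or $14$, then $G$ has a normal $2$-complement $C_3$ or $C_7$, and $G$ is cyclic by Lemma~\ref{lem:square}. So in the four remaining cases $C$ has an equation $y^n=f(x)$. The exponents of the branch points have the form $m,-m,m',-m'$. For $n=12,14$ this is because their sum is zero, and for $n=8$ it follows from Proposition~\ref{prop:cyclic}. There is an involution $\iota$ of $\bP^1$ exchanging the first two points and also the last two. Then $f\cdot\iota^*f$ is an $n$-th power, so $\iota$ lifts to $C$. This contradicts $G=\Aut(C)$.

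\emph{Wild ramification.} Let $\ell=\cha k$, and suppose that the first pair is wild. By \eqref{eq:RH}, $d_1-e_1$ is odd and positive, so $\delta_1>n$.

If $r\geq2$, then $n/2\leq\delta_2+\dots+\delta_r\leq4$. Since $2\ell\mid n$, we get $n=6$, $\ell=3$, $r=2$ and $e_2=2$. Then $(6/e_1)(d_1-e_1)=2$, so $e_1=3$ and $d_1=4$. By Lemma~\ref{lem:square}, $G\cong C_6$. This is type VI$'$.

If $r=1$, then $(n/e_1)(d_1-e_1)=5$, so $\sum_{i\geq1}(|G_i|-1)$ is $2$ or $6$. Hence $|G_1|=\ell\in\{3,7\}$, and the last index $j$ with $G_j\neq1$ is odd. The inertia group has index $1$ or $5$ in $G$. So $G_1$ is a Sylow subgroup of $G$, and the inertia group contains a Sylow $2$-subgroup $P$. A generator of $P$ acts on the cotangent line by some $\theta\neq1$ of $2$-power order. It acts on $G_1$ by $\theta^{j}$ \cite[IV, \S2, Proposition 9]{Ser79}. This is a nontrivial element of $2$-power order in $(\bZ/\ell)^\times$, so it is $-1$, a non-square. This contradicts Lemma~\ref{lem:square}.

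\emph{Geometry.} In types I--III the involution has $14$ fixed points, so $C$ is hyperelliptic. In types VI and VI$'$ the curve $C/C_3$ is a double cover of $\bP^1$ with two branch points, so $C$ is trigonal. In type V, Proposition~\ref{prop:cyclic} shows that the exponents $1$ and $-1$ occur three times each. Thus $y^4=f(x)$ with $f$ a rational function of degree $3$, and $y$ has degree $3$.

Finally, in type VII, conjugation gives a homomorphism $E/C_5\to\Aut(C_5)\cong C_4$ which is injective on $G/C_5$. So $E/G^+$ is the pullback of $C_4\to C_2$ along the quadratic character of some $a\in k^\times$. Its class is $(a,a)=(-1,a)$.
\end{proof}

\section{Construction of obstructed curves}\label{sect:constr}
Fix a pointless conic $Q$ over $k$, of class $(a,b)$, and put $L=k(\sqrt a)$. Since $k$ is perfect, the existence of $Q$ implies that $k$ is infinite and $\cha k\neq2$.

\subsection{Cyclic covers of the conic}

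\begin{lemm}\label{lem:rigid}
Let $m\in\{1,2,3\}$ be invertible in $k$. Let $r\geq4$, and $r\geq6$ if $m=1$. Let $\Sigma\subset\bP^1(K)$ be the set of $m$-th roots of $t_1,\dots,t_r$, to which we may add $\{0,\infty\}$ if $m>1$. For general $t_1,\dots,t_r$, the stabilizer of $\Sigma$ in $\PGL_2(K)$ is $\mu_m$.
\end{lemm}
\begin{proof}
It suffices to treat independent variables $t_i$, over an algebraic closure of $K(t_1,\dots,t_r)$. The stabilizer $H$ is a group of permutations of $\Sigma$ in which only the identity fixes three points. It is normalized by the field automorphisms that preserve $\Sigma$. If $m=1$, it is therefore a normal subgroup of $S_r$ containing no $3$-cycle, so it is trivial.

Let $m>1$, and fix a primitive $m$-th root of unity $\zeta$. There is a field automorphism $\theta_i$ which multiplies the roots of $t_i$ by $\zeta$ and fixes the rest of $\Sigma$. For $w\in H$, the commutator $[w,\theta_i]\in H$ moves at most $2m\leq|\Sigma|-3$ points, so it is trivial. Hence $w$ preserves the set of roots of each $t_i$ and commutes with $\mu_m$. It induces an automorphism of $\bP^1/\mu_m$ fixing every $t_i$, so $w\in\mu_m$.
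\end{proof}

\begin{prop}\label{prop:covers}
Each of the types \textnormal{I, II, III, V, VI, VI$'$} allowed in the characteristic of $k$ contains a curve with $k_C=k$ and $Q_C\cong Q$.
\end{prop}
\begin{proof}
For the types I, II, III, V, VI respectively, let $(n;m_1,\dots,m_r)$ be
\[
(2;1^7),\quad(4;1,2,2,2),\quad(6;1,3,3),\quad(4;1,1,1),\quad(6;2,2,3).
\]
Choose $p_1,\dots,p_r\in Q(L)$, with conjugates $\bar p_i$. The Weil restriction of $Q_L\cong\bP^1_L$ is rational, so the tuples $(p_1,\bar p_1,\dots,p_r,\bar p_r)$ are Zariski dense in $Q_K^{2r}$. Take a general one, and let $C\to Q_K$ be the cover
\[
y^n=f,\qquad \operatorname{div}f=\sum_i m_i(p_i-\bar p_i).
\]
It has genus $6$ and the required signature. Each $\sigma\in\Gamma$ sends $f$ to a scalar multiple of $f^{\pm1}$, so its action on $K(Q)$ extends to $K(C)$. These extensions form a descent group with kernel $C_n$ and with $B=Q$. By Theorem~\ref{thm:even}(ii), it remains to show that $\Aut(C)=C_n$.

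In each case $C_n$ has a subgroup $N$ which is normal in $\Aut(C)$ and has rational quotient. In types I--III it is generated by the hyperelliptic involution. In type VI it is $C_3$, by the uniqueness of the trigonal pencil. In type V it is $C_4$. Indeed, $C$ is then a smooth curve of bidegree $(3,4)$ on $Q_K\times\bP^1_y$, and by adjunction the projection to $Q_K$ is given by the complete series $|K_C-2g^1_3|$. Lemma~\ref{lem:rigid} applies to the branch locus of $C\to C/N$, with $(m,r)$ equal to $(1,14)$, $(2,6)$, $(3,4)$, $(1,6)$, $(2,4)$ respectively. It gives $\Aut(C)/N=C_n/N$.

For type VI$'$, take general $p_1,p_2\in Q(L)$ and a general $\varphi\in\rH^0(Q,\cO(p_2+\bar p_2))$. Let $C\to Q_K$ be given by
\[
y^2=f,\qquad z^3-z=\varphi,\qquad \operatorname{div}f=p_1-\bar p_1.
\]
As before, we get a descent group with kernel $C_6$ and $B=Q$. On the $y$-line, $\varphi$ has four simple poles, so $C$ has genus $6$. The trigonal pencil is unique, so $\Aut(C)/C_3$ acts on the $y$-line and preserves the polar part of $\varphi$ up to sign. The four poles have general cross-ratio, so their stabilizer is $C_2^2$. Its two elements other than $y\mapsto\pm y$ exchange the poles above $p_2$ with those above $\bar p_2$. Over $K$, the polar parts of $\varphi$ at $p_2$ and $\bar p_2$ vary independently. So these two elements do not lift when $\varphi$ is general.
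\end{proof}

\subsection{Smooth del Pezzo surface}\label{sect:smooth}
The remaining examples use the following principle. Let an extension $E$ of $\Gamma$ by $G$ act semilinearly on a surface over $K$, and compatibly on a space $W$ of sections of a line bundle. Suppose that $G$ acts trivially on $W$, and that the general member of $\bP(W)$ is a smooth curve with automorphism group $G$. By Hilbert's Theorem 90, $W^\Gamma$ is Zariski dense in $W$. So some $E$-stable member $C$ has these properties, and then $k_C=k$ and $E_C=E$.

We also recall why a smooth $C\in|-2K_S|$ determines a quintic del Pezzo surface $S\subset\bP^5$, in any characteristic. The ideal of $S$ is generated by five Pfaffian quadrics, and the canonical ideal of $C$ by these and one more quadric. The last one occurs in no linear syzygy, since the ideal of $S$ is prime. So the quadrics that occur in linear syzygies of $C$ cut out $S$. Hence $\Aut(C)$ is the stabilizer of $C$ in $\Aut(S)$; compare \cite[Proposition 4.1]{Yan26}. Such a curve is not hyperelliptic, trigonal or a plane quintic, since it is canonically embedded and cut out by quadrics. It is not bielliptic, since the same procedure would then give an elliptic cone.

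\begin{prop}\label{prop:smooth}
A smooth quintic del Pezzo surface contains a curve $C$ of genus $6$ with $\Aut(C)\cong C_2$, $k_C=k$ and $Q_C\cong Q$. If $Q$ has class $(-1,a)$, the same holds with $\Aut(C)\cong D_{10}$.
\end{prop}
\begin{proof}
Let $S$ be the split surface over $k$, with $\Aut(S)=S_5$. Let $G\subset A_5$ be $\langle(12)(34)\rangle$ or $D_{10}$. In the second case $-1$ is not a square in $k$, so $\cha k\neq5$. Thus $|G|$ is invertible in $k$. Put $W=\rH^0(S_K,-2K_S)^G$.

The union $\Delta$ of the ten lines lies in $|-2K_S|$, and its equation lies in $W$ because $A_5$ is perfect. It has $15$ nodes, which $S_5$ permutes as it permutes the double transpositions by conjugation. A section of $-2K_S$ has degree $2$ on each line, and each line contains three nodes. So a section vanishing at all the nodes vanishes on $\Delta$. Since $h^0(-2K_S)=16$, evaluation at the nodes is surjective. The stabilizer in $G$ of a node has order at most $2$, so it acts trivially on the fibre of $\omega_S^{-2}$. Taking invariants, we find for every $G$-stable set of nodes a member of $\bP(W)$ that contains exactly these nodes.

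In particular, some member contains no node. The pencil it spans with $\Delta$ smooths all the nodes, so the general member of $\bP(W)$ is smooth.

The stabilizer $H\subset S_5$ of a general member acts trivially on $\bP(W)$, so it preserves each $G$-orbit of nodes. If $|G|=2$, then $H$ centralizes the Klein group $V_4\subset A_5$ containing $G$, so $H\subset V_4$. As $V_4$ acts freely on the other twelve nodes, $H=G$. If $G=D_{10}$, there are three orbits of size $5$, one of which consists of the involutions of $G$. So $H\subset F_{20}$. An element of order $4$ fixes only one node, so it cannot preserve all three orbits. Again $H=G$.

Let $N$ be the normalizer of $G$ in $S_5$, which is $D_8$ or $F_{20}$. For a homomorphism $\psi\colon\Gamma\to N/G$, the group $E=\Gamma\times_{N/G}N$ acts on $S_K$ and on $W$. In the first case, identify $N/G$ with $C_2^2$ using two non-commuting reflections, and let $\psi$ be given by $\sqrt a$ and $\sqrt b$. Then $\beta(E)=(a,b)$. In the second case, let $\psi$ be given by $\sqrt a$. Then $\beta(E/C_5)=(-1,a)$. The principle above completes the proof.
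\end{proof}

\subsection{Singular del Pezzo surface and trigonal curves}\label{sect:singular}
In this subsection $\cha k=0$. Let $\Pi$ be the pentagon with vertices
\[
(1,0),\quad(1,1),\quad(0,1),\quad(-1,0),\quad(0,-1).
\]
It is reflexive, of normalized area $5$. Its first three corners have determinant $1$ and its last two have determinant $2$. So it is the anticanonical polygon of a toric surface $S_\Pi$, the quintic del Pezzo surface of type $2A_1$. We have $\Aut(S_\Pi)=\bG_m^2\rtimes C_2$, where $C_2$ exchanges the torus coordinates $x,y$; see the end of \cite{Yan26}.

\begin{prop}\label{prop:special}
There is a curve $C$ of genus $6$ on $S_\Pi$ with $\Aut(C)\cong C_2$, $k_C=k$ and $Q_C\cong Q$. There is also a trigonal curve of genus $6$ with these properties.
\end{prop}
\begin{proof}
Choose $c\in K$ with $c^2=b$. Let $E$ be the group of automorphisms of $K(x,y)$ that induce some $\sigma\in\Gamma$ on $K$ and act by
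\[
(x,y)\mapsto\pm(x,y)\ \text{ if }\sigma|_L=\mathrm{id},\qquad
(x,y)\mapsto\pm(cy,c^{-1}x)\ \text{ otherwise}.
\]
It is an extension of $\Gamma$ by $\{\pm1\}$, and it acts on $S_\Pi$. The space $Kx\oplus Ky$ has weight one, and the elements of the second kind send $x/y$ to $b/(x/y)$. So the associated Severi--Brauer variety is the conic $N_{L/k}(u)=b$, and $\beta(E)=(a,b)$.

Let $W\subset\rH^0(-2K_{S_\Pi})$ be spanned by the monomials $x^iy^j$ with $(i,j)\in2\Pi$ and $i+j$ even. It contains the vertex monomials, so it has no base points, and its general member $\sum c_{ij}x^iy^j=0$ is smooth. Since $1,x^2,xy\in W$, the stabilizer of this member in the torus is $\{\pm1\}$. An element of the other component of $\Aut(S_\Pi)$ can preserve it only if $c_{2,0}c_{-2,0}=c_{0,2}c_{0,-2}$. So the principle of Section~\ref{sect:smooth} applies.

For the second example, let $E$ act on $\bP^1\times\bP^1$ by fixing $x$, and by sending $y$ to $\pm y$ if $\sigma|_L=\mathrm{id}$ and to $\pm c/y$ otherwise. The space $Ky\oplus Ky^{-1}$ shows that $\beta(E)=(a,b)$. Let $W$ be spanned by the $x^iy^j$ with $0\leq i\leq3$ and $j\in\{-2,0,2\}$. Its smooth members are trigonal of genus $6$. They include the general curves
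\[
f_1(x)y^4=f_2(x),\qquad g_1(y^2)x^3=g_2(y^2)\qquad(\deg f_i=3,\ \deg g_i=2).
\]
By the proof of Proposition~\ref{prop:covers}, these have automorphism groups $C_4$ and $C_6$. By specialization, the automorphism group of the general member embeds in both, so it is $C_2$. The principle applies again.
\end{proof}

\section{Proof of the main theorems}\label{sect:proof}

\subsection{Genus six}
\begin{proof}[Proof of Theorem~\ref{thm:six}]
No prime is bad for $g=6$. So (i) is Theorem~\ref{thm:even}(iv), and (ii) follows from Proposition~\ref{prop:list} and Theorem~\ref{thm:even}(ii). The curves of Proposition~\ref{prop:smooth} are not hyperelliptic and do not descend, so they have types IV and VII by (ii). Together with Proposition~\ref{prop:covers}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
By the theorems of \cite{Yan26} recalled in the introduction, $C$ is hyperelliptic, or trigonal, or lies on a quintic del Pezzo surface that is smooth or of type $2A_1$. Table~\ref{tab} places the curves with group $C_4$ or $C_6$ in the first two strata.

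If $\Aut(C)\cong D_{10}$, then $C_5$ acts freely on $C$. So $C_5$ has no non-constant eigenfunction of degree at most $4$, since it would fix the zeros of such a function. A hyperelliptic or trigonal pencil would provide one. So would the coordinate $x$ on $S_\Pi$, because $C_5$ would lie in the torus and $2\Pi$ has height $4$. Hence $C$ lies on the smooth surface.

The nine cases are realized by Propositions~\ref{prop:covers}, \ref{prop:smooth} and~\ref{prop:special}.
\end{proof}

\subsection{Other genera}
We use the following consequence of Singerman's list of non-maximal signatures \cite{Sin72}. In characteristic $0$, consider actions of a group $G$ with quotient genus $\gamma$ and $r$ branch points, where
\begin{equation}\label{eq:max}
3\gamma-3+r\geq3,\qquad(\gamma,r)\neq(2,0).
\end{equation}
Then the general curve in each component of their moduli has automorphism group $G$.

\begin{lemm}\label{lem:generic}
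Assume $\cha k=0$ and $\mu_q\subset k$, with $q$ prime. Let $X$ be a curve of genus $g\geq2$ with a descent group $E$ whose kernel $G=\mu_q$ is central and satisfies \eqref{eq:max}. Then, over some extension of $k$, there is a curve $C$ of genus $g$ such that $\ind\beta(E)$ divides the degree over the field of moduli of every finite field of definition of $C$.
\end{lemm}
\begin{proof}
Let $\cH$ be the smooth $k$-stack of curves of genus $g$ with a faithful action of $G$. Let $\cH\to\cH'$ be its rigidification along $G$ \cite[Theorem 5.1.5]{ACV03}. This is a $\mu_q$-gerbe. The pair $(X,E)$ defines a $k$-point of $\cH'$ over which the gerbe has class $\beta(E)$. By \cite[Th\'eor\`eme 6.3]{LMB00}, this point lifts to a $k$-point of a connected affine scheme $U$ that is smooth over $\cH'$.

Let $\beta\in\Br(U)$ be the class of the gerbe, and let $C$ be the curve at the geometric generic point of $U$. By \eqref{eq:max}, $\Aut(C)=G$. So the residue gerbe of $C$ over $k(U)$ has class $\beta_{k(U)}$. Over a discrete valuation ring, the index of a Brauer class at the closed point divides its index at the generic point. Applying this along a regular system of parameters of $U$, we see that $\ind\beta(E)$ divides $\ind\beta_{k(U)}$.
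\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Theorem~\ref{thm:even} shows that (i) implies (ii), and (ii) implies (iii) because a conic has a point of degree at most $2$. Suppose that (i) fails. By Lemma~\ref{lem:generic}, it suffices to find $(X,E)$ as in that lemma with $\ind\beta(E)>2$.

\emph{Some prime $q$ is bad.} Take $u,s$ as in \eqref{eq:bad}. Since $s\neq1$ and $q$ is odd, there are $s$ nonzero elements of $q\bZ/q^2\bZ$ with sum zero. Connected $\bZ/q^2$-covers of a curve of genus $u+1$ with these local monodromies exist, and they have genus $g$. Their moduli stack is geometrically irreducible, by Nielsen's classification of cyclic actions; see \cite{Cat10}. It is defined over $\bQ(\zeta_q)$, because all inertia groups have order $q$. Rigidify it by a basis of the tricanonical sections, and let $k_0$ be the function field of the resulting algebraic space. Then $\zeta_q\in k_0$ and $\zeta_{q^2}\notin k_0$, and over $k_0$ there is such a curve $X_0$ with an action of the constant group $\bZ/q^2$.

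Put $k=k_0((t))$, and let $\Gamma\to\bZ/q$ be the Kummer character of $t$. Then $E=\Gamma\times_{\bZ/q}\bZ/q^2$ is a descent group for $X=X_{0,K}$. Its kernel acts with $(\gamma,r)=(qu+1,qs)$, which satisfies \eqref{eq:max}. A section of $E$ would give a totally ramified cyclic extension of $k$ of degree $q^2$, forcing $\zeta_{q^2}\in k_0$; compare the case $q=2$ in \cite[Section 5]{Yan26}. So $q$ divides $\ind\beta(E)$.

\emph{The genus is odd.} Let $Q_8=\{\pm1,\pm i,\pm j,\pm ij\}$ be the quaternion group. If $g=5+4m$, take a $Q_8$-cover of a closed disc with interior branch points of monodromy $i$, $j$, and $m$ times $-1$. If $g=7+4m$, take a $Q_8$-cover of a M\"obius band with monodromy $j$ along the core, and with interior branch points of monodromy $i$ and $m$ times $-1$. In both cases the cover is connected and has Euler characteristic $1-g$. Give it the Klein surface structure lifted from one on the base. Its complex double \cite{AG71} is a real curve $X_0$ of genus $g$ with an action of the constant group $Q_8$.

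Put $k=\bR((a))((b))$, and let $\Gamma\to Q_8/\{\pm1\}$ be given by $\sqrt a$ and $\sqrt b$. Then $E=\Gamma\times_{Q_8/\{\pm1\}}Q_8$ is a descent group for $X=X_{0,K}$. Its kernel has $3\gamma-3+r=2g-1-\gamma\geq6$, so \eqref{eq:max} holds. Its class is
\[
\beta(E)=(a,a)+(a,b)+(b,b)=(-1,-1)+(-a,-b).
\]
The index of this class is twice the index of $(-1,-1)$ over $\bR((\sqrt{-a}))$. That field is formally real, so $\ind\beta(E)=4$.
\end{proof}

\end{document}
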